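\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A Nash--Kuiper theorem for conformal submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that any smooth submersion between Riemannian manifolds, with fibres of
positive dimension, becomes conformal after composition with a diffeomorphism
of class $C^{1,\alpha}$ arbitrarily $C^0$-close to the identity. The same holds
for any foliation with a transverse conformal structure.
\end{abstract}
\maketitle

\section{Introduction}
A submersion $f:M\to N$ between Riemannian manifolds of dimensions $m>n\geq2$
is called conformal, or horizontally conformal, when its derivative restricts
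to a similarity on the orthogonal complement of each fibre. For $N=\R^2$ this
asks for a pair of conjugate functions, that is, functions whose gradients are
orthogonal and of equal non-zero length. Such maps are basic to the theory of
harmonic morphisms~\cite{bw}. Gromov~\cite{g1} considered them as the conformal
maps between manifolds of unequal dimension and asked how much of the classical
theory survives (see~\cite{z}). The first problem is to decide whether, for
given metrics, there are any. When $n=2$ and the metrics are real-analytic, the
Cauchy--Kovalevskaya theorem provides local solutions. For $m=3$ these have
been studied by twistor methods~\cite{bp,n}, and a smooth function on $\R^3$ is
known to have a conjugate only if it satisfies certain differential
equations~\cite{be}. When $n\geq3$ there are more equations than unknowns. The
global examples known to us come from special geometry or from choosing the
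metric to suit the map. We know of no earlier existence theorem, even a local
one, that applies to an arbitrary smooth metric.

Here we solve the existence problem in the class $C^{1,\alpha}$, for an
exponent $\alpha>0$ depending only on~$m$. The answer is that the metrics
impose no obstruction. Every smooth submersion can be made conformal by a
$C^0$-small diffeomorphism of its domain, and so can every foliation with a
transverse conformal structure (Theorem~\ref{main} and its corollaries). Thus,
a closed manifold has a conformal submersion onto $N$ exactly when it fibres
over~$N$. For $n\geq3$ and a generic metric there are no smooth solutions at
all, as we explain in~\S\ref{regularity}.

The proof is an iteration of the kind introduced by Nash~\cite{na} and
Kuiper~\cite{k} for isometric immersions, with H\"older regularity obtained by
mollification and interpolation as in~\cite{cds}. The dual problem of
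prescribing the metric on a subbundle of $TM$ was treated by D'Ambra~\cite{d}.
The convex integration theorems of Gromov~\cite{g2} and Spring~\cite{s} do not
apply to our equations, for a reason given in~\S\ref{transverse}. Instead, we
use a corrugation across hyperplanes that are slightly inclined to the
horizontal, which lowers the failure of conformality by a small fixed
proportion. Its quadratic oscillation is removed by a term of twice the
frequency, a device found in~\cite{k} and, for hyperbolic systems, in the work
of Chen, Vasseur, and Yu~\cite{cvy}. To keep the ratio of successive
frequencies bounded we work on boxes that are long in the horizontal
directions, chosen as for H\"ormander's slowly varying
metrics~\cite[\S1.4]{h}.

\section{Transverse metrics}\label{transverse}
Throughout, $(M,g)$ is a connected smooth Riemannian manifold of dimension $m$
without boundary, and $2\leq n<m$. Matrices and endomorphisms are measured in
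the Hilbert--Schmidt norm unless we say otherwise, and $S^\circ$ denotes the
trace-free part of a symmetric matrix~$S$. Constants written $C$, and those
implicit in $O(\cdot)$ and in the word `comparable', depend only on~$m$.

By a {\em transverse metric\/} we mean a positive semidefinite symmetric
$2$-tensor $q$ on $M$ of constant rank~$n$. It is smooth unless we say
otherwise, and its kernel need not be integrable. Write $q(X,Y)=g(QX,Y)$, let
$P$ be the orthogonal projection onto the {\em horizontal\/} space
$(\ker q)^\perp$, and define the {\em defect\/} of $q$ to be
$$D=D(q)=\frac{nQ}{\tr Q}-P.$$
We call $q$ {\em conformal\/} if $D=0$, that is, if the non-zero eigenvalues of
$Q$ coincide at each point. Neither $P$ nor $D$ changes when $q$ or $g$ is
multiplied by a positive function. We may therefore assume that $g$ is
complete.

There are two examples to keep in mind.
\begin{itemize}
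\item A submersion $f:M\to(N,h)$ gives $q=f^*h$, and $f$ is conformal exactly
when $q$ is.
\item A foliation of codimension $n$, with a holonomy-invariant conformal
structure on its normal bundle, gives a transverse metric $q$ determined up to
scale. The foliation is {\em conformal\/}, with the given transverse structure,
when $q$ is conformal. This says that the submersions which locally define it
are conformal.
\end{itemize}
Both notions make sense for maps of class~$C^1$. In either case we seek a
diffeomorphism $\Phi$ of $M$ such that $\Phi^*q$ is conformal.

Convex integration usually proceeds by fixing the derivative of $f$ along a
hyperplane and letting the remaining partial derivative run around a loop of
solutions. Write $df=(A,w)$ in orthonormal frames, with $w$ the last column.
Our equation reads $ww^t=\lambda^2I-AA^t$. Since $ww^t$ has rank less than~$n$,
the number $\lambda^2$ must be the largest eigenvalue of $AA^t$, and so $w$ is
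determined up to sign. Hence there are no non-constant loops of solutions. We
shall find loops in the sublevel sets of $|D|$ instead.

\section{Adapted coordinates}\label{coordinates}
A {\em scale\/} is a pair $(\delta,\ell)$, where $0<\delta<1$ is a constant and
$\ell$ is a positive function on $M$ with Lipschitz constant at
most~$\delta^2$, subject to the following condition. For each $p\in M$, normal
coordinates at $p$ are defined on the ball of radius $\ell(p)/\delta$ and
satisfy $|\partial_kg_{ij}|\leq\delta^4/\ell(p)$ there. If $(\delta,\ell)$ is a
scale, then so is $(\sigma\delta,\ell/\Lambda)$ whenever
$1/2\leq\sigma\leq1$ and $\Lambda\geq16$.

A scale and a transverse metric together determine a norm
$$\|X\|=\ell^{-1}\big(\delta^2|PX|^2+|X-PX|^2\big)^{1/2}$$
on tangent vectors. Since $\delta|X|\leq\ell\|X\|$, changing $P$ by $O(\delta)$
gives a comparable norm. At each point we put
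$$\LL(q)=\max_{\|X\|=1}
\big(\delta^{-1}|\nabla_XP|+\delta^{-2}|\nabla_XD|\big)$$
and we say that $q$ is {\em controlled by\/} $(\delta,\ell)$ if
$|D|\leq\delta^2$ and $\LL(q)\leq1$ everywhere.

If $|D|\leq\delta^2$, then $q$ is controlled by some scale $(\delta,\ell)$,
with $\ell$ below any given positive continuous function. Indeed, all the
requirements except the Lipschitz bound hold as soon as $\ell\leq\ell_1$ for a
suitable positive continuous function~$\ell_1$, and we may take
$\ell(x)=\inf_p\big(\ell_1(p)+\delta^2\dist(x,p)\big)$.

Fix $p\in M$ and choose normal coordinates $x=(x',x'')\in\R^n\times\R^{m-n}$
at $p$ in which $\ker q_p$ is the $x''$-space. The {\em adapted coordinates\/}
at $p$ are
$$y=\delta x'/\ell(p)\qquad z=x''/\ell(p),$$
defined for $|(y,z)|<1$. We always write tensors as matrices in the frame
$\partial/\partial x$, but we differentiate their entries with respect
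to~$(y,z)$. Let $P_0$ be the constant matrix of projection onto the
$x'$-space.

Any transverse metric that is non-degenerate on the $x'$-space is a positive
multiple of
\begin{equation}\label{normalform}
\big\langle(I+\delta^2E)u,u\big\rangle,\quad\mbox{where }
u=dx'+\delta B\,dx'',
\end{equation}
for a unique trace-free symmetric $n\times n$ matrix $E$ and a unique
$n\times(m-n)$ matrix~$B$. We set
$$\Delta=E+(BB^t)^\circ.$$
The next lemma applies to any transverse metric, and not only to the one used
to choose the coordinates.

\begin{lemma}\label{dictionary}
There is a constant $C_0$ such that the following hold in adapted coordinates,
once $\delta$ is small enough in terms of~$m$.
\begin{itemize}
\item[(i)] Where $|P-P_0|\leq\delta$ and $|D|\leq2\delta^2$, the matrices $E$
and $B$ are defined and $|E|,|B|\leq C_0$.
\item[(ii)] Where $|E|,|B|\leq C_0+1$, we have
\begin{equation}\label{expansions}
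\frac{P-P_0}{\delta}=\begin{pmatrix}0&B\\ B^t&0\end{pmatrix}+O(\delta),\qquad
\frac{D}{\delta^2}=\begin{pmatrix}\Delta&0\\ 0&0\end{pmatrix}+O(\delta).
\end{equation}
Moreover, $\|\cdot\|$ is comparable with the Euclidean norm in the coordinates
$(y,z)$, and $1+\LL(q)$ is comparable with $1+|d\Delta|+|dB|$.
\end{itemize}
\end{lemma}
\begin{proof}
By the definition of a scale, $\ell/\ell(p)=1+O(\delta)$ and
$g=I+\delta^3\Gamma$, where $\Gamma$ and $d\Gamma$ are bounded.

For (i), note that $q$ is a multiple of the matrix $g(P+D)$. The upper left
block of $P^2=P$ reads $P_{11}(I-P_{11})=P_{12}P_{21}=O(\delta^2)$, whence
$P_{11}=I+O(\delta^2)$. The two upper blocks of $g(P+D)$ are therefore
$I+O(\delta^2)$ and $O(\delta)$. Comparison with (\ref{normalform}) bounds $E$
and~$B$.

For (ii), let $A=(I+\delta^2E)^{1/2}(I,\delta B)$, so that $q$ is a multiple of
$A^tA$, and let
$$G=Ag^{-1}A^t=I+\delta^2(E+BB^t)+O(\delta^3).$$
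Then
$$P=g^{-1}A^tG^{-1}A\qquad
D=g^{-1}A^t\Big(\frac{n}{\tr G}\,I-G^{-1}\Big)A.$$
This gives~(\ref{expansions}), each remainder being $\delta$ times a smooth
function of $(\delta,E,B,\Gamma)$. The statement about norms follows because
$P=P_0+O(\delta)$. Now differentiate (\ref{expansions}) along a vector $X$ of
unit length in the coordinates~$(y,z)$. The remainders contribute
$O(\delta)(1+|d\Delta|+|dB|)$. The Christoffel symbols of the
coordinates~$x$, evaluated on~$X$, are $O(\delta^3)$. For small $\delta$ both
errors can be absorbed, and the last assertion follows.
\end{proof}

\section{Corrugations}\label{corrugations}
Let $\B(r)$ denote the open ball of radius $r$ in the coordinates~$(y,z)$.
Suppose that $v:\B(r)\to\R^n$ is smooth and compactly supported, with
$|v|+|dv|\leq1$. Then
\begin{equation}\label{move}
\phi(y,z)=(y+\delta^2v(y,z),z)
\end{equation}
is a diffeomorphism of~$\B(r)$, equal to the identity near the boundary. In the
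coordinates $x$ it adds $\delta\ell(p)v$ to~$x'$, and so
$$\phi^*u=(I+\delta^2v_y)\,dx'+\delta(B\circ\phi+v_z)\,dx''.$$
Suppose that $E$ and $B$ are bounded as in Lemma~\ref{dictionary}. The matrices
belonging to $\phi^*q$ are then
$$E'=E\circ\phi+(v_y+v_y^t)^\circ+O(\delta^2)\qquad
B'=B\circ\phi+v_z+O(\delta^2),$$
where the remainders are $\delta^2$ times smooth functions of
$(\delta,E\circ\phi,B\circ\phi,dv)$. If also $(\Delta,B)$ has Lipschitz
constant $L\geq1$ and $|d^2v|\leq K$, it follows that
\begin{equation}\label{effect}
\begin{gathered}
\Delta'=\Delta_v+O(L\delta^2)\qquad B'=B+v_z+O(L\delta^2)\\
|d\Delta'|+|dB'|\leq C(L+K),
\end{gathered}
\end{equation}
where
$$\Delta_v=\Delta+\big(v_y+v_y^t+v_zB^t+Bv_z^t+v_zv_z^t\big)^\circ.$$
The expression $\Delta_v$ does not involve~$\delta$. We now show how to make it
smaller than~$\Delta$. Fix $\rho>0$ and a smooth function $\chi$, with values
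in $[0,1]$, that equals $1$ on $\B(\rho)$ and has compact support
in~$\B(2\rho)$.

\begin{lemma}\label{corrugate}
There are positive constants $\epsilon_0$, $\eta_0$, $c$, depending only
on~$m$, with the following property. Let $\Delta_0$ be a trace-free symmetric
matrix with $1/2\leq|\Delta_0|\leq1$. Suppose that $(\Delta,B)$ has Lipschitz
constant $L$ on $\B(3\rho)$ and stays within $\epsilon_0$ of $(\Delta_0,0)$.
Then, whenever $0<\epsilon\leq\eta\leq\eta_0$, there is a smooth function $v$
with compact support in $\B(2\rho)$ such that
$$|v|+|dv|\leq C\eta\qquad|d^2v|\leq K\qquad
|\Delta_v|^2\leq|\Delta|^2-c\eta^2\chi^2+\epsilon.$$
The constant $K$ depends only on $m$, $\rho$, $\chi$, $L$, and~$\epsilon$.
\end{lemma}
\begin{proof}
Let $\mu_-<0<\mu_+$ be the extreme eigenvalues of~$\Delta_0$, with orthogonal
unit eigenvectors $e_-$ and~$e_+$. Summing
$(\mu_+-\mu)(\mu-\mu_-)\geq0$ over the eigenvalues $\mu$ gives
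$n\mu_+|\mu_-|\geq|\Delta_0|^2\geq1/4$. As $|\mu_\pm|\leq1$, we conclude that
$|\mu_\pm|\geq a$, where $a=1/(4n)$.

Let $\beta=\frac12\sqrt a\,e_+$, write $B_1$ for the first column of~$B$, and
define $\R^n$-valued functions
$$b=\beta+B_1\qquad\xi=\Delta b\qquad
r=e_--\frac{\langle e_-,\xi\rangle}{|\xi|^2}\,\xi\qquad
s=\frac{a}{8|\xi|^2}\,\xi.$$
When $(\Delta,B)=(\Delta_0,0)$ we have $\xi=\mu_+\beta$ and $r=e_-$, so that
$|\xi|\geq a^{3/2}/2$ and $2\langle\Delta r,r\rangle+4|r|^2|b|^2\leq-a$. Hence,
if $\epsilon_0$ is small, $r$ and $s$ are bounded by~$C$, have Lipschitz
constant at most $CL$, and satisfy
\begin{equation}\label{three}
\langle\xi,r\rangle=0\qquad4\langle\xi,s\rangle=\frac a2\qquad
2\langle\Delta r,r\rangle+4|r|^2|b|^2\leq-\frac a2.
\end{equation}

For $w\in\R^n$ put $\Delta[w]=\Delta+(wb^t+bw^t+ww^t)^\circ$. This is the value
of $\Delta_v$ at a point where $dv=w\,(dz_1+\langle\beta,dy\rangle)$. Since
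$\Delta$ is trace-free,
$$|\Delta[w]|^2\leq|\Delta|^2+4\langle\xi,w\rangle+2\langle\Delta w,w\rangle
+\big(2|w||b|+|w|^2\big)^2.$$
Let $\tau=\eta\chi$ and, for $\theta\in\R$, take
$$w(\theta)=\sqrt2\,\tau\cos\theta\;r+\tau^2\cos2\theta\;s.$$
By (\ref{three}),
$$|\Delta[w(\theta)]|^2
\leq|\Delta|^2+\frac a2\tau^2\big(\cos2\theta-2\cos^2\theta\big)+C\tau^3
=|\Delta|^2-\frac a2\tau^2+C\tau^3.$$
For small $\eta_0$ this is at most $|\Delta|^2-c\eta^2\chi^2$ with $c=a/4$, and
this is so for every value of~$\theta$.

Finally, let $\tilde r$ and $\tilde s$ be mollifications of $r$ and $s$ at a
radius $\kappa<\rho$, and set
$$v=\frac{\sqrt2\,\tau\sin\theta}{\nu}\,\tilde r
+\frac{\tau^2\sin2\theta}{2\nu}\,\tilde s,\quad\mbox{where }
\theta=\nu\big(z_1+\langle\beta,y\rangle\big).$$
Then $dv$ differs from $w(\theta)(dz_1+\langle\beta,dy\rangle)$ by at most
$C\big(L\kappa+(L+|d\chi|)/\nu\big)$. Choosing $\kappa$ small and $\nu\geq1$
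large, in terms of $m$, $\rho$, $\chi$, $L$, and $\epsilon$ alone, we obtain
all three estimates.
\end{proof}

The inclination $\beta$ is essential here. Without it the correction to
$\Delta$ would vanish wherever $\cos\theta$ does.

\section{Reducing the defect}\label{reducing}
Applying Lemma~\ref{corrugate} in sufficiently many charts, we can reduce the
defect everywhere.

\begin{lemma}\label{stage}
There are constants $\delta_0>0$, $1/2<\sigma<1$, and $\Lambda\geq16$,
depending only on~$m$, with the following property. If $\delta\leq\delta_0$ and
$q$ is controlled by $(\delta,\ell)$, then there is a smooth diffeomorphism
$\phi$ of $M$ such that $\phi^*q$ is controlled by
$(\sigma\delta,\ell/\Lambda)$ and
\begin{equation}\label{estimates}
\dist(\phi(x),x)\leq C\delta\ell(x)\qquad
\operatorname{Lip}(\phi^{\pm1})\leq1+C\delta\qquad
|\nabla d\phi|\leq C\delta/\ell.
\end{equation}
It is isotopic to the identity through diffeomorphisms satisfying
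{\rm(\ref{estimates})}. All of these equal the identity outside the balls of
radius $\ell(p)/\delta$ about the points $p$ at which $|D|\geq\delta^2/2$.
\end{lemma}
\begin{proof}
We shall choose constants in the order
$$\rho,\quad J,\quad\eta,\quad\epsilon,\quad L_1,\dots,L_J,\quad\Lambda,\quad
\delta_0,$$
so that each depends only on~$m$.

First we cover~$M$. Write $\B_p(r)$ for the ball of radius $r$ in coordinates
adapted to $q$ at~$p$. At the centre we have $P=P_0$, $B=0$, and
$|\Delta|=\delta^{-2}|D|$. By Lemma~\ref{dictionary}, the derivatives of
$\delta^{-1}P$, $\delta^{-2}D$, $\Delta$, and $B$ are bounded along a ray from
the centre for as long as $|P-P_0|\leq\delta$. There are therefore constants
$r_0<1$ and $C_1\geq1$ such that, on $\B_p(r_0)$,
\begin{itemize}
\item $|P-P_0|\leq\delta/2$;
\item $(\Delta,B)$ is within $\epsilon_0/2$ of its value at~$p$;
\item $\delta^{-2}|D|$ is within $1/4$ of its value at~$p$;
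\item $\|\cdot\|$ is within a factor $C_1$ of the Euclidean norm.
\end{itemize}
Let $\rho=r_0/(10C_1^2)$ and fix $\chi$ as in~\S\ref{corrugations}. Choose a
maximal set of points that are $\rho/C_1$-separated for the distance defined
by~$\|\cdot\|$. The balls $\B_p(\rho)$ about these points cover~$M$. If
$\B_{p'}(3\rho)$ meets $\B_p(3\rho)$, then $p'$ lies in $\B_p(6C_1^2\rho)$, and
in this chart the chosen points are $\rho/C_1^2$-separated. So each ball
$\B_p(3\rho)$ meets a bounded number of the others. We may thus divide the
chosen points into $J$ classes in such a way that the balls $\B_p(3\rho)$ in
each class are disjoint.

Now discard the points $p$ at which $|D|<\delta^2/2$. Let $\chi_j$ be the
function equal to $\chi$ in the chart about each remaining point of the $j$th
class, and zero elsewhere. Wherever $|D|\geq\frac34\delta^2$, at least one of
the $\chi_j$ equals~$1$.

Starting with $q_0=q$ and $L_0=1$, we shall construct $q_j=\phi_j^*q_{j-1}$ for
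$j=1,\dots,J$ so that, with the evident notation,
\begin{gather}
\delta^{-1}|P_j-P|+\delta^{-2}|D_j-D|\leq C_2\,j\eta,\label{one}\\
\LL(q_j)\leq L_j,\label{two}\\
\delta^{-4}|D_j|^2\leq\delta^{-4}|D_{j-1}|^2-c\eta^2\chi_j^2+2\epsilon.
\label{gain}
\end{gather}
Here $C_2$ will not depend on $\eta$, $\epsilon$, or the~$L_j$. The charts stay
fixed throughout. We take $\eta\leq\eta_0$ so small that (\ref{one}), for any
$j\leq J$, has two consequences on each remaining ball $\B_p(3\rho)$. The first
is that $q_j$ satisfies the hypothesis of Lemma~\ref{dictionary}(i). The
second, which follows from~(\ref{expansions}) for small $\delta_0$, is that the
pair $(\Delta,B)$ of $q_j$ is within $\epsilon_0$ of $(\Delta_0,0)$, where
$\Delta_0$ is the value of $\Delta$ for $q$ at~$p$. We also require $c\eta^2\leq1/4$
and $C\eta\leq1/2$ for the constants $C$ that occur below, and we put
$\epsilon=c\eta^2/(4J)$.

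Suppose that $q_{j-1}$ has been constructed. By Lemma~\ref{dictionary}, its
pair $(\Delta,B)$ has Lipschitz constant $L=C(1+L_{j-1})$ on each remaining
ball of the $j$th class. Apply Lemma~\ref{corrugate} on each of these balls,
define $\phi_j$ there by~(\ref{move}), and extend it by the identity. Provided
that $L\delta_0$ is small compared with~$\epsilon$, formula~(\ref{effect})
shows that $\Delta$ and $B$ change by at most $C\eta$. The same is then true
of~$E$, so Lemma~\ref{dictionary}(ii) applies to~$q_j$. Now (\ref{expansions})
gives~(\ref{one}), and together with (\ref{effect}) and Lemma~\ref{corrugate}
it gives~(\ref{gain}). The last line of (\ref{effect}) gives (\ref{two}), with
$L_j=C(L+K)$. Since $K$ does not depend on~$\delta$, all the $L_j$ can be fixed
before~$\delta_0$. This completes the construction.

Let $\phi=\phi_1\circ\dots\circ\phi_J$, so that $\phi^*q=q_J$. Summing
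(\ref{gain}) over~$j$, we find that $\delta^{-4}|D_J|^2$ is at most
$1-c\eta^2/2$ where $|D|\geq\frac34\delta^2$, and at most $9/16+c\eta^2/2$
elsewhere. Hence $|D_J|\leq\sigma^2\delta^2$, where $\sigma^4=1-c\eta^2/2$.
Passing to the scale $(\sigma\delta,\ell/\Lambda)$ multiplies $\LL(q_J)$ by at
most $\sigma^{-3}\Lambda^{-1}$. So $q_J$ is controlled by this scale if we take
$\Lambda=\max(16,8L_J)$.

In normal coordinates each $\phi_j$ differs from the identity by
$\delta\ell(p)v$. This function is $O(\delta\ell)$ and its first and second
derivatives with respect to $x$ are $O(\delta)$ and $O(\delta/\ell)$. The
estimates (\ref{estimates}) follow. For the isotopy, replace each $v$ by $tv$
with $0\leq t\leq1$.
\end{proof}

The assumption that the defect is small to begin with can be removed by
deforming~$q$. Let us write $Z(q)$ for the closure of the set where
$D(q)\neq0$. Closeness of maps will refer to the fine $C^0$ topology.

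\begin{lemma}\label{prepare}
Let $q$ be any transverse metric, let $U$ be an open neighbourhood of~$Z(q)$,
and let $\delta>0$. There is a smooth diffeomorphism $\Psi$ with
$|D(\Psi^*q)|\leq\delta^2$. It may be chosen arbitrarily close to the identity,
and isotopic to it, with support in~$U$.
\end{lemma}
\begin{proof}
We may assume that $\delta\leq\delta_0$. We first prove the following claim.
Suppose that $q'$ and $q''$ have the same kernel and agree outside a compact
set~$S$, and that $|D(q')|\leq\delta^2/4$. Then there is a diffeomorphism
$\Psi$, arbitrarily close to the identity and with compact support in any given
neighbourhood $V$ of~$S$, such that $|D(\Psi^*q'')|\leq\delta^2$.

There is a number $\gamma>0$, depending only on $m$ and~$\delta$, such that
$|D(\tilde q)|\leq\delta^2$ whenever
$(1-\gamma)\hat q\leq\tilde q\leq(1+\gamma)\hat q$ and
$|D(\hat q)|\leq\sigma^2\delta^2$. As $S$ is compact, we may divide the segment
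from $q'$ to $q''$ by points $q^{(0)},\dots,q^{(k)}$ so that
$$(1-\gamma)q^{(i)}\leq q^{(i+1)}\leq(1+\gamma)q^{(i)}.$$
These inequalities are preserved by pullback. Suppose that $\Psi_i$ has compact
support in $V$ and that $|D(\Psi_i^*q^{(i)})|\leq\sigma^2\delta^2$. This holds
for $i=0$ with $\Psi_0$ the identity. Then $\Psi_i^*q^{(i+1)}$ has defect at
most $\delta^2$ everywhere, and at most $\delta^2/4$ outside a compact subset
of~$V$. Apply Lemma~\ref{stage} to it with $\ell$ very small. The resulting
$\phi$ has compact support in~$V$, and we set $\Psi_{i+1}=\Psi_i\circ\phi$.
Taking $\Psi=\Psi_k$ proves the claim. It remains true when $S$ is a locally
finite union of disjoint compact sets, for we may treat these separately in
disjoint neighbourhoods.

Now let $q^0$ be the conformal transverse metric with endomorphism
$(\tr Q)P/n$. It has the same kernel as $q$ and agrees with $q$ outside~$Z(q)$.
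Choose a smooth $\psi:M\to[0,1]$ such that the supports of $\psi$ and $1-\psi$
are each a locally finite union of disjoint compact sets. A suitable periodic
function of a proper function will do. Let $q^1=(1-\psi)q^0+\psi q$. Apply the
claim to the pair $(q^0,q^1)$ and then use Lemma~\ref{stage} finitely many
times. This gives $\Psi'$ with $|D(\Psi'^*q^1)|\leq\delta^2/4$. A second
application of the claim, to the pair $(\Psi'^*q^1,\Psi'^*q)$, finishes the
construction. Every diffeomorphism used is isotopic to the identity, and may be
taken as close to it as we wish and with support in~$U$.
\end{proof}

\section{The existence of conformal submersions and foliations}\label{existence}
Fix any $\alpha>0$ with $\sigma\Lambda^\alpha<1$. Thus, $\alpha$ may be taken
to depend only on~$m$. On a non-compact manifold H\"older conditions are
understood locally.

\begin{thm}\label{main}
Let $q$ be a smooth transverse metric of rank $n<m$ on a Riemannian manifold
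$M$ of dimension~$m$. Let $\varepsilon$ be a positive continuous function on
$M$ and let $U$ be an open neighbourhood of~$Z(q)$. There is a diffeomorphism
$\Phi$ of~$M$, of class~$C^{1,\alpha}$, such that
\begin{itemize}
\item $\Phi^*q$ is conformal;
\item $\dist(\Phi(x),x)<\varepsilon(x)$ for all $x\in M$;
\item $\Phi$ is the identity outside~$U$;
\item $\Phi$ is isotopic to the identity through $C^1$ diffeomorphisms.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{prepare} we may suppose that $|D(q)|\leq\delta_0^2$. Then $q$ is
controlled by a scale $(\delta_0,\ell)$, with $\ell\leq1$ as small as we wish.
Put
$$\delta_k=\sigma^k\delta_0\qquad\ell_k=\Lambda^{-k}\ell.$$
Repeated use of Lemma~\ref{stage} gives diffeomorphisms $\phi_0,\phi_1,\dots$
such that, with $\Phi_k=\phi_0\circ\dots\circ\phi_{k-1}$, the transverse metric
$\Phi_k^*q$ is controlled by $(\delta_k,\ell_k)$.

Since $\sum\delta_k\leq C$, the maps $\Phi_k$ and their inverses have Lipschitz
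constant at most~$C$. It follows from (\ref{estimates}) that
\begin{equation}\label{C0}
\dist\big(\Phi_{k+1}(x),\Phi_k(x)\big)\leq C\delta_k\ell_k(x).
\end{equation}
Let $h_k=\sup_M\ell\,|\nabla d\Phi_k|$, using the operator norm of a bilinear
map. We have
$$\nabla d\Phi_{k+1}
=\nabla d\Phi_k(d\phi_k,d\phi_k)+d\Phi_k(\nabla d\phi_k)$$
and $\ell\leq(1+C\delta_k)\,\ell\circ\phi_k$, whence
$h_{k+1}\leq(1+C\delta_k)h_k+C\delta_k\Lambda^k$. As $\sigma\Lambda>2$, we
deduce that $h_k\leq C\delta_k\Lambda^k$.

Embed $M$ smoothly in a Euclidean space. On any compact subset of $M$ the
difference $\Phi_{k+1}-\Phi_k$ is now bounded by a fixed multiple of
$\sigma^k\Lambda^{-k}$ in $C^0$, and of $\sigma^k\Lambda^k$ in~$C^2$. By
interpolation it is bounded by a fixed multiple of $\sigma^k\Lambda^{\alpha k}$
in~$C^{1,\alpha}$. Therefore $\Phi_k$ converges locally in $C^{1,\alpha}$ to a
map~$\Phi$. This map is bi-Lipschitz, so it is injective and its derivative is
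invertible. Its image is open and, as $M$ is complete, closed. Hence $\Phi$ is
a diffeomorphism. The tensors $\Phi_k^*q$ converge locally uniformly to
$\Phi^*q$ and their defects are at most~$\delta_k^2$, so $\Phi^*q$ is
conformal.

By (\ref{C0}), $\Phi$ moves $x$ by at most $C\ell(x)$. The $k$th application of
Lemma~\ref{stage} alters nothing outside balls of radius
$(\sigma\Lambda)^{-k}\ell/\delta_0$ about points where the current defect is
non-zero. Since $\ell/\delta_0$ has Lipschitz constant at most~$\delta_0$, all
the alterations take place within distance $C\ell(p)/\delta_0$ of points
$p\in Z(q)$. The second and third assertions therefore hold if $\ell$ is small
enough. The estimates above also apply to the isotopies from $\Phi_k$ to
$\Phi_{k+1}$ given by Lemma~\ref{stage}. Joining these end to end proves the
last assertion.
\end{proof}

We now return to the two examples of~\S\ref{transverse}.

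\begin{cor}\label{submersions}
Let $f:M\to N$ be a smooth submersion between Riemannian manifolds with
$\dim M>\dim N\geq2$. Then $f\circ\Phi$ is a conformal submersion for some
$C^{1,\alpha}$ diffeomorphism $\Phi$ of $M$ arbitrarily close to the identity.
In particular, the conformal submersions of class $C^{1,\alpha}$ are dense
among all $C^1$ submersions in the fine $C^0$ topology.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to the pullback of the metric of~$N$. A $C^1$
submersion may first be approximated by a smooth one.
\end{proof}

\begin{cor}\label{homotopy}
Let $M$ and $N$ be connected Riemannian manifolds with $\dim M>\dim N\geq2$ and
let $f:M\to N$ be continuous. The following are equivalent.
\begin{itemize}
\item $f$ is homotopic to a conformal submersion of class~$C^{1,\alpha}$;
\item $f$ is homotopic to a smooth submersion;
\item either $M$ is compact and $f$ is homotopic to the projection of a smooth
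fibre bundle, or $M$ is non-compact and there is a surjective bundle map
$TM\to f^*TN$.
\end{itemize}
\end{cor}
\begin{proof}
The first two are equivalent by smoothing and Corollary~\ref{submersions}. For
the third, use Ehresmann's theorem that a proper submersion is a fibre bundle,
and Phillips' theorem~\cite{p} that on a connected non-compact manifold every
fibrewise surjective bundle map $TM\to TN$ is homotopic to the derivative of a
submersion.
\end{proof}

\begin{cor}\label{foliations}
Let ${\mathcal{F}}$ be a smooth foliation of~$M$, with leaves of positive
dimension, that carries a transverse conformal structure. For any Riemannian
metric on~$M$, some $C^{1,\alpha}$ diffeomorphism arbitrarily close to the
identity takes ${\mathcal{F}}$ to a conformal foliation with this transverse
structure.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to a representative of the transverse structure and
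pull ${\mathcal{F}}$ back by~$\Phi$.
\end{proof}

\section{Examples---Hopf fibrations and conjugate functions}
The Hopf fibrations $S^3\to S^2$, $S^7\to S^4$, and $S^{15}\to S^8$ are
conformal for the round metrics. By Corollary~\ref{submersions} they can be
made conformal, after a small isotopy, for any choice of metrics on the two
spheres. For instance, every conformal structure on $S^4$ is a conformal
quotient of the round~$S^7$. By Corollary~\ref{foliations}, every Seifert
fibration and every transversely holomorphic flow on a $3$-manifold is isotopic
to a conformal foliation for any prescribed metric.

The result appears to be new even locally. Applying
Corollary~\ref{submersions} to a coordinate projection, we find near any point
of any Riemannian manifold of dimension $m\geq3$ a system of $m-1$ functions of
class $C^{1,\alpha}$ whose gradients are mutually orthogonal and of equal
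non-zero length. In particular, conjugate functions always exist. The number
$m-1$ is optimal. A system of $m$ such functions would be a conformal map to
$\R^m$, necessarily smooth~\cite{ls}, and the metric would be conformally flat.

Finally, let $\pi:\R^m\to\R^n$ be the orthogonal projection and let $\Theta$ be
a smooth diffeomorphism of $\R^m$ with compact support in the unit ball. By
Theorem~\ref{main}, the map $\pi\circ\Theta$ is a uniform limit of conformal
submersions that agree with $\pi$ outside the ball. So conformal submersions of
class $C^{1,\alpha}$ have no unique continuation property.

\section{Further remarks---the question of regularity}\label{regularity}
Some loss of smoothness in Theorem~\ref{main} is unavoidable, as the standard
count of jets shows. Fix $(N,h)$ with $n\geq3$. Conformality of a submersion
$f$ amounts to $e=n(n+1)/2-1$ independent linear conditions on~$g^{-1}$, and
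$e>n$. Given the $(k+1)$-jet of $f$ at a point, the $k$-jets of metrics
satisfying these conditions to order $k$ form a submanifold of codimension
$e\binom{m+k}{m}$. The jet of $f$ depends on $n\binom{m+k+1}{m}$ parameters.
For large $k$ the first number exceeds the second by more than~$m$. By Thom's
transversality theorem, a generic smooth metric on $M$ therefore admits no
smooth conformal submersion from any open set to~$(N,h)$.

For Gromov's question, Corollary~\ref{submersions} shows that a property
preserved by uniform limits can hold for all conformal submersions of class
$C^{1,\alpha}$ only if it holds for all submersions. The same is true of any
property of the image, since $f\circ\Phi$ and $f$ have the same image. In
particular, a theorem of the kind proposed in~\cite{z} would need stronger
hypotheses.

Our exponent $\alpha$ is small and we have not computed it. We have not
determined the largest exponent for which Theorem~\ref{main} holds, nor which
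metrics admit smooth conformal submersions.

\end{document}
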